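\documentclass{amsproc}
\usepackage{amssymb}
\usepackage{amsfonts}

\theoremstyle{plain}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Restriction of multipliers]{Averaged and pointwise restriction of multipliers on compact symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U/K$ be a compact symmetric space of dimension $D$ and rank $r$, with tangent space $\fp$. We prove a two-sided transference theorem, with constant one, between all $Ad(K)$-invariant multipliers of $L^p(\fp)$ and spherical multipliers of $L^p(U/K)$, for $1\le p\le\infty$. It uses an averaged form of restriction. We show that the averaging cannot be omitted: de Leeuw's restriction theorem is false on every such space when $0<|1/p-1/2|\le r/(2D)$. On $S^2$, and on all spheres given the local smoothing conjecture, restriction holds beyond this threshold with an arbitrarily small power loss.
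\end{abstract}

\maketitle

\section{Introduction}

A bounded function $m$ on the dual of a locally compact abelian group $G$ is a multiplier of $L^p(G)$ if multiplying Fourier transforms by $m$ gives a bounded operator on $L^p(G)$. We write $\|m\|_{p,p}$ for the norm of this operator. The multipliers of the line and those of the circle determine one another, as de Leeuw \cite{dL} discovered.

\begin{theorem}
Let $1\le p\le\infty$, let $m$ be bounded and continuous on $\mathbb R$, and put $m_t(n)=m(n/t)$ for $n\in\mathbb Z$.

(1) $\|m_t\|_{p,p}\le\|m\|_{p,p}$ for every $t>0$.

(2) $\|m\|_{p,p}\le\liminf_{t\to\infty}\|m_t\|_{p,p}$.
\end{theorem}

When the circle is replaced by a compact symmetric space $U/K$, the line becomes the tangent space $\fp$ and the integers become the class one highest weights. Analogues of (2) have a long history. They were found by Igari \cite{Ig} for Jacobi expansions, by Mitjagin \cite{Mi} for elliptic operators, by Stanton \cite{St} for spherical multipliers, and by Dooley and Gaudry \cite{DG} for Cartan motion groups.

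Part (1) is more delicate. Dooley \cite{Do} proved versions of it that are not converses of the known forms of (2). Gupta and Hare \cite{GH} obtained a matching pair of statements for $1<p<\infty$. They proved (2), up to a constant, for families with a continuous limit. Conversely, if $m$ is the Fourier transform of an invariant $L^1$ function supported in a small fixed neighbourhood of $0$, they showed that $m$ is a limit of spherical multipliers of comparable norm. For restriction in de Leeuw's own sense, by evaluation at points, the closest result we know is due to Denson \cite{De}. Building on \cite{HNS}, he proved (1) up to a constant on rank one spaces of dimension $D$, for symbols compactly supported away from the origin and $1/(D-1)<|1/p-1/2|<1/2$. The exponents nearer to $2$ were left open.

In Sections 3 and 4 we remove the extra hypotheses and the constants from both theorems of \cite{GH}. We give positive averaging operators $R_t$, independent of $p$, such that $R_tm$ converges to $m$ and
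\[
\|m\|_{p,p}=\sup_t\|R_tm\|_{p,p}=\lim_{t\to\infty}\|R_tm\|_{p,p}
\]
for every bounded measurable invariant $m$ and all $1\le p\le\infty$.

One would prefer to replace the averages by point values. Our main result, in Section 5, is that this is impossible. If $U/K$ has dimension $D$ and rank $r$, then (1) fails, with any constant and with or without a shift of the weights, whenever
\[
p\ne2,\qquad \frac{2D}{D+r}\le p\le\frac{2D}{D-r}.
\]
Section 6 shows that on $S^2$ this is exactly the threshold for failure by a power of $t$. The same holds on every sphere, given the local smoothing conjecture.

\section{Harmonic analysis on $U/K$ and its tangent space}

\subsection{Notation}

Throughout, $U$ is a compact, simply connected, semisimple Lie group and $K\neq U$ is the fixed group of an involution. Put $M=U/K$ and $o=eK$. The Lie algebra splits as $\mathfrak u=\mathfrak k\oplus\fp$ (our $\fp$ is called $i\fp$ in \cite{GH}). We use a negative multiple of the Killing form as inner product. We abbreviate $Ad(k)X$ to $kX$, and \textit{invariant} means invariant under this action. The group $K$ is connected and fixes no non-zero vector of $\fp$.

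Let $\fa\subseteq\fp$ be maximal abelian, with open positive chamber $\fa^+$ and Weyl group $W$, and put $D=\dim\fp$, $r=\dim\fa$. Roots and weights are viewed as vectors in $\fa$. Let $\delta(H)=\prod\ip{\alpha}{H}$, the product being over the $D-r$ positive restricted roots, counted with multiplicity. The orbit of $\xi\in\fp$ meets $\overline{\fa^+}$ in one point $\xi^+$. The map $\xi\mapsto\xi^+$ is $1$-Lipschitz, homogeneous of degree one, and analytic on $K\fa^+$.

The measures on $U$, $K$ and $M$ have mass one. We have
\begin{equation}\label{polar}
\int_\fp f=c\int_{\fa^+}\int_Kf(kH)\,dk\,\delta(H)\,dH.
\end{equation}
Let $\Pi_t(X)=\exp(X/t)o$, and let $B_t\subseteq\fp$ be the ball of radius $\sqrt t$ about $0$. For large $t$, $\Pi_t$ is a diffeomorphism on $B_t$ and
\begin{equation}\label{cov}
\int_{\Pi_t(B_t)}F=c_0t^{-D}\int_{B_t}F(\Pi_tX)J(X/t)\,dX,
\end{equation}
where $J$ is smooth and $J(0)=1$.

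The index conjugate to $p$ is $q$. Positive constants $c,C$ may change from line to line, but do not depend on $t$.

\subsection{Multipliers on $\fp$}

Put $\widehat f(\xi)=\int f(X)e^{-i\ip{\xi}{X}}dX$ and, for bounded $m$, $\widehat{T_mf}=m\widehat f$. We let $\|m\|_{p,p}$ be the least constant, possibly infinite, in
\[
|\ip{T_mf}{g}|\le\|m\|_{p,p}\|f\|_p\|g\|_q,\qquad f,g\in C_c^\infty .
\]
By mollification the inequality then holds for all bounded, compactly supported $f,g$. This norm dominates $\|m\|_\infty$, is unchanged by dilating $m$, and equals $\|m\|_{q,q}$.

\subsection{Spherical multipliers}

The class one highest weights form a set $\Lambda=\Gamma\cap\overline{\fa^+}$. Here $\Gamma$ is a $W$-invariant lattice with a basis $\omega_1,\dots,\omega_r$ that spans the cone $\overline{\fa^+}$ and satisfies $\ip{\omega_i}{\omega_j}\ge0$. For $Z=\sum z_j\omega_j\in\overline{\fa^+}$ we put $[Z]=\sum[z_j]\omega_j$, using integer parts.

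For $\lambda\in\Lambda$, let $\pi_\lambda$ be the corresponding representation, $d_\lambda$ its degree, $e_\lambda$ a $K$-fixed unit vector, and $\phi_\lambda(u)=\ip{\pi_\lambda(u)e_\lambda}{e_\lambda}$. The operators
\[
P_\lambda F(xK)=d_\lambda\int_UF(yK)\phi_\lambda(y^{-1}x)\,dy
\]
are the projections of $L^2(M)$ onto its irreducible subspaces, which are mutually inequivalent. For a bounded function $m$ on $\Lambda$ we put $T_m=\sum m(\lambda)P_\lambda$ and define $\|m\|_{p,p}$ as above. Again $\sup|m|\le\|m\|_{p,p}=\|\overline m\|_{q,q}$.

We use the following standard facts; see \cite[Ch.~I and V]{He}.

(a) By Weyl's formula, $d_\lambda=c\,\delta(\lambda)+O((1+|\lambda|)^{D-r-1})$.

(b) The eigenvalue of $-\Delta$ on the range of $P_\lambda$ is at least $|\lambda|^2$. Also $\|d\pi_\lambda(Y)\|\le|\lambda||Y|$ for $Y\in\mathfrak u$, so $\|\pi_\lambda(\exp Y)-\pi_\lambda(\exp Y')\|\le|\lambda||Y-Y'|$.

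(c) The function $H\mapsto\phi_\lambda(\exp H)$ on $\fa$ is a $W$-invariant trigonometric polynomial with frequencies in $\{\mu\in\Gamma:|\mu|\le|\lambda|\}$.

(d) $M=K\exp(\fa)o$. The integral over $M$ of a $K$-invariant function $F$ is the integral of $F(\exp(H)o)$ against a bounded density on the torus dual to $\Gamma$.

\section{Spherical multipliers pass to $\fp$ with no loss of norm}

We begin with the analogue of (2). In \cite[Thm.~2]{GH} it is proved for $1<p<\infty$ and continuous $m$, with a constant depending on $p$. We follow that argument, but a tail estimate takes the place of the auxiliary multipliers that produced the constant.

\begin{theorem}\label{down}
Let $1\le p\le\infty$. Suppose $m$ is a measurable invariant function on $\fp$ and $m_t$ are spherical multipliers such that $m_t([tZ])\to m(Z)$ locally in measure on $\fa^+$ as $t\to\infty$. Then $\|m\|_{p,p}\le\liminf_{t\to\infty}\|m_t\|_{p,p}$.
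\end{theorem}

We need a uniform version of \cite[Lemma 1]{GH}, whose proof follows that of the theorem.

\begin{lemma}\label{MH}
For $Z\in\overline{\fa^+}$ and $V\in\fp$,
\[
\lim_{t\to\infty}\phi_{[tZ]}\big(\exp(-X/t)\exp((X+V)/t)\big)=\int_Ke^{i\ip{kZ}{V}}dk,
\]
uniformly for $X\in B_t$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{down}]
Pass to a sequence along which $\|m_t\|_{p,p}$ tends to its lower limit, which we may assume finite, and $m_t([tZ])\to m(Z)$ a.e. The functions $m_t$ are then uniformly bounded.

Let $f,g\in C_c^\infty(\fp)$. For large $t$ define $f_t$ on $M$ by $f_t\circ\Pi_t=f$ on $B_t$, and $f_t=0$ off $\Pi_t(B_t)$. Define $g_t$ likewise. By \eqref{cov},
\begin{equation}\label{norms}
t^D\|f_t\|_p\|g_t\|_q\to c_0\|f\|_p\|g\|_q,\qquad t^D\ip{f_t}{g_t}\to c_0\ip fg .
\end{equation}
Put $h_t(Z)=t^{D+r}\ip{P_{[tZ]}f_t}{g_t}$. Each set $\{Z:[tZ]=\lambda\}$ has measure $ct^{-r}$, so
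\[
t^D\ip{T_{m_t}f_t}{g_t}=c\int_{\fa^+}m_t([tZ])h_t(Z)\,dZ.
\]
Using \eqref{cov} twice, we find that $h_t(Z)$ equals
\[
c_0^2t^{r-D}d_{[tZ]}\iint f(Y)\overline{g(X)}\,\phi_{[tZ]}\big(\exp(-\tfrac Yt)\exp(\tfrac Xt)\big)J(\tfrac Xt)J(\tfrac Yt)\,dX\,dY.
\]
By (a) and Lemma \ref{MH}, this converges, boundedly on bounded sets, to
\[
h(Z)=c\,\delta(Z)\int_K\widehat f(kZ)\overline{\widehat g(kZ)}\,dk.
\]
For $R\ge1$ and large $t$, (b) gives
\[
\int_{|Z|>R}|h_t|\le Ct^D\sum_{|\lambda|>Rt/2}\|P_\lambda f_t\|_2\|P_\lambda g_t\|_2
\le \frac{Ct^D}{(Rt)^{2}}\|\nabla f_t\|_2\|\nabla g_t\|_2\le \frac C{R^{2}}.
\]
Hence $h_t\to h$ in $L^1(\fa^+)$. By \eqref{polar} and Plancherel's theorem,
\[
t^D\ip{T_{m_t}f_t}{g_t}\to c_1\ip{T_mf}{g},
\]
where $c_1$ depends only on $M$. The choice $m_t\equiv1$ shows that $c_1=c_0$, and the theorem follows from \eqref{norms}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{MH}]
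The smooth map $(A,B)\mapsto\log(\exp(-A)\exp(A+B))-B$ vanishes when $A=0$ and when $B=0$, so it is $O(|A||B|)$ near the origin. By (b), replacing $X\in B_t$ by $0$ therefore changes the left side by $O(t^{-1/2})$.

For $X=0$ we use Stanton's formula \cite[Lemma 2.2, Prop.~2.3]{St}, as in \cite{GH}. For $Y$ in a fixed neighbourhood of $0$ in $\fp$ and all $\lambda\in\Lambda$,
\[
\phi_\lambda(\exp Y)=\int_Ke^{i\ip{\lambda}{\mathcal H(kY)}}dk,
\]
where $\mathcal H(Y)\in\fa_{\mathbb C}$ differs from the orthogonal projection of $Y$ on $\fa$ by $O(|Y|^2)$. Take $Y=V/t$ and note that $[tZ]/t\to Z$.
\end{proof}

\section{Multipliers on $\fp$ pass to $U/K$ after averaging}

For $t>0$ and $\lambda\in\Lambda$ put
\[
v(X)=1_{B_t}(X)\,\pi_\lambda(\exp(X/t))e_\lambda,\qquad
\nu_{t,\lambda}(\xi)=\frac{\|\widehat v(\xi)\|^2}{(2\pi)^D|B_t|}.
\]
By Plancherel's theorem $\nu_{t,\lambda}$ is a probability density on $\fp$. The \textit{averaged restriction} of $m$ is
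\[
R_tm(\lambda)=\int_\fp m(\xi)\,\nu_{t,\lambda}(\xi)\,d\xi .
\]

\begin{theorem}\label{up}
Let $m$ be a bounded, measurable, invariant function on $\fp$.

(1) $\|R_tm\|_{p,p}\le\|m\|_{p,p}$ for all $t>0$ and $1\le p\le\infty$.

(2) As $t\to\infty$, $R_tm([tZ])\to m(Z)$ at each $Z\in\overline{\fa^+}$ where $m$ is continuous, and in $L^1$ on every compact subset of $\fa^+$.
\end{theorem}

\begin{proof}
The idea of transplanting locally and averaging over $U$ comes from \cite{GH} and its predecessors, such as \cite{DGu}. We use the same cut-off on both sides, and let it grow with $t$.

(1) For continuous $F$ on $M$ and $u\in U$, let $F^u(X)=1_{B_t}(X)F(u\Pi_tX)$. For each fixed $X$, the point $u\Pi_tX$ is uniformly distributed on $M$. Hence $\int_U\|F^u\|_p^p\,du=|B_t|\|F\|_p^p$ for finite $p$, while $\|F^u\|_\infty\le\|F\|_\infty$. Define $S$ by
\[
\ip{SF}{G}=\frac1{|B_t|}\int_U\ip{T_mF^u}{G^u}\,du .
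\]
H\"older's inequality gives $|\ip{SF}G|\le\|m\|_{p,p}\|F\|_p\|G\|_q$ for every $p$. In particular $S$ is bounded on $L^2(M)$. It commutes with $U$, so it acts by a scalar on the range of each $P_\lambda$.

Let $\{w_j\}$ be an orthonormal basis of the space of $\pi_\lambda$, and put $F_j(xK)=\ip{\pi_\lambda(x)e_\lambda}{w_j}$. These $d_\lambda$ functions lie in the range of $P_\lambda$ and have $\|F_j\|_2^2=1/d_\lambda$. So the scalar is $\sum_j\ip{SF_j}{F_j}$. Since $\widehat{F_j^u}(\xi)=\ip{\widehat v(\xi)}{\pi_\lambda(u^{-1})w_j}$, this sum equals $R_tm(\lambda)$.

(2) The characteristic function of $\nu_{t,\lambda}$ is
\[
\int e^{i\ip\xi V}\nu_{t,\lambda}(\xi)\,d\xi=\frac1{|B_t|}\int_{B_t\cap(B_t-V)}\phi_\lambda\big(\exp(-\tfrac Xt)\exp(\tfrac{X+V}t)\big)\,dX .
\]
By Lemma \ref{MH} and L\'evy's continuity theorem, $\nu_{t,[tZ]}$ converges weakly to the invariant probability measure on the orbit $KZ$. This proves convergence at points of continuity.

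For large $t$, let $E_\xi$ be the function supported in $\Pi_t(B_t)$ with
\[
E_\xi(\Pi_tX)=\frac{t^De^{i\ip\xi X}}{c_0J(X/t)}.
\]
By \eqref{cov}, $\ip{F_j}{E_\xi}=\ip{\widehat v(\xi)}{w_j}$ and $\|E_\xi\|_2^2\le Ct^D|B_t|$. Bessel's inequality now gives $\sum_\lambda d_\lambda\nu_{t,\lambda}(\xi)\le Ct^D$. If $\Omega\subseteq\fa^+$ is compact, then $d_{[tZ]}\ge ct^{D-r}$ on $\Omega$ for large $t$. Thus, for $g\in L^1(\fp)$,
\[
\int_\Omega|R_tg([tZ])|\,dZ\le Ct^{-D}\sum_\lambda d_\lambda\int|g|\,\nu_{t,\lambda}\le C\|g\|_1 .
\]
By Lusin's theorem and averaging over $K$, we can write $m=m'+g$ with $m'$ bounded, continuous and invariant, and $\|g\|_1<\varepsilon$. We have $R_tm'([tZ])\to m'(Z)$ boundedly, and $\int_\Omega|g|\le C\varepsilon$ by \eqref{polar}. Hence $\limsup_t\int_\Omega|R_tm([tZ])-m(Z)|\,dZ\le C\varepsilon$.
\end{proof}

Theorems \ref{down} and \ref{up} combine to give the two-sided statement.

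\begin{corollary}
For every bounded measurable invariant $m$ and $1\le p\le\infty$,
\[
\|m\|_{p,p}=\sup_{t>0}\|R_tm\|_{p,p}=\lim_{t\to\infty}\|R_tm\|_{p,p}.
\]
\end{corollary}

\section{Pointwise restriction fails}

There is more than one reasonable choice of points at which to evaluate $m$. Call $s:\Lambda\to\overline{\fa^+}$ a \textit{sampling} if $s(\lambda)-\lambda$ is bounded and, for some $0<b\le1$, $|s(\lambda)-s(\mu)|\ge b$ whenever $\lambda\ne\mu$. Examples are $s(\lambda)=\lambda+\rho$ for any $\rho\in\overline{\fa^+}$ and, on the unit sphere, $s(k)=\sqrt{k(k+D-1)}$.

Fix a sampling. For compact $\Omega\subseteq\fa^+$, let $\gamma_p(t,\Omega)$ be the least constant such that
\[
\|m(s(\cdot)/t)\|_{p,p}\le\gamma_p(t,\Omega)\,\|m\|_{p,p}
\]
for all continuous invariant $m$ supported in $K\Omega$. Conjugating $m$ shows that $\gamma_p=\gamma_q$. Put
\[
\sigma=D\,|1/p-1/2| .
\]

\begin{theorem}\label{fail}
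Suppose $0<\sigma\le r/2$.

(1) There are a compact set $\Omega\subseteq\fa^+$ and $c,\eta>0$ such that, for all large $t$,
\[
\gamma_p(t,\Omega)\ge c\,t^{\eta(r/2-\sigma)}(\log t)^{1/\max(p,q)} .
\]

(2) Some continuous invariant multiplier $m$ of $L^p(\fp)$, supported in $K\Omega$, has $\limsup_{t\to\infty}\|m(s(\cdot)/t)\|_{p,p}=\infty$.

(3) Some invariant multiplier $m\in C_0(\fp)$ of $L^p(\fp)$ has the property that $m\circ s$ is not a spherical multiplier of $L^p(U/K)$.
\end{theorem}

The proof compares two lemmas, which we establish afterwards. The first says that a suitable choice of signs on the weights of size $t$ has norm at least of order $t^\sigma$. The second says that any choice of signs can be interpolated on $\fp$ at a smaller cost.

\begin{lemma}\label{lower}
Let $1<p<2$. There is a compact set $\Omega_0\subseteq\fa^+$ such that, for each large $t$, some function $\epsilon$ on $\Lambda$, equal to $\pm1$ on $\Lambda\cap t\Omega_0$ and to $0$ elsewhere, has $\|\epsilon\|_{p,p}\ge ct^\sigma$.
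\end{lemma}

\begin{lemma}\label{upper}
Let $1<p<2$ and $\sigma\le r/2$. Let $\Omega\subseteq\fa^+$ be compact and $0<b\le1$. There are $C,\eta>0$ such that the following holds for all large $t$. Suppose $\mathcal S\subseteq\fa$ is a $b$-separated set whose $1$-neighbourhood lies in $t\Omega$, and $|a_\mu|\le1$ for $\mu\in\mathcal S$. Then there is a smooth invariant $m$ on $\fp$ such that $m(\mu)=a_\mu$ on $\mathcal S$, $m(\xi)=0$ when $\operatorname{dist}(\xi^+,\mathcal S)\ge b/2$, and
\[
\|m\|_{p,p}\le C\,t^{\sigma-\eta(r/2-\sigma)}(\log t)^{-1/q}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{fail}]
By duality we may assume $p<2$. Since $r<D$, we have $p>1$. Let $\Omega$ be a compact neighbourhood of $\Omega_0$ in $\fa^+$. For large $t$, apply Lemma \ref{upper} to $\mathcal S=s(\Lambda\cap t\Omega_0)$ with $a_{s(\lambda)}=\epsilon(\lambda)$. The resulting $m$ satisfies $m\circ s=\epsilon$ on all of $\Lambda$. Its dilate $m(t\,\cdot)$ is supported in $K\Omega$ and has the same norm as $m$. This proves (1).

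The continuous invariant multipliers supported in $K\Omega$ form a Banach space. On it, each map $m\mapsto m(s(\cdot)/t)$ is bounded, since it involves only finitely many point values. So (2) follows from (1) by the uniform boundedness principle.

If (3) were false, the closed graph theorem would give $\|m\circ s\|_{p,p}\le C\|m\|_{p,p}$ for all invariant multipliers in $C_0(\fp)$. By dilation this contradicts (1).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lower}]
Let $\Lambda_t=\{\lambda\in\Lambda:|\lambda|\le t\}$. We first show that
\begin{equation}\label{chr}
\sum_{\lambda\in\Lambda_t}d_\lambda|\phi_\lambda(x)|^2\ge c_2t^r\qquad\text{for all }x\in M.
\end{equation}
The functions $d_\lambda^{1/2}\phi_\lambda$, $\lambda\in\Lambda_t$, are orthonormal. By (c) and (d), restriction to $\exp(\fa)o$ maps their span injectively into the space of $W$-invariant trigonometric polynomials with frequencies in $\{\mu\in\Gamma:|\mu|\le t\}$. Both spaces have dimension $\#\Lambda_t$, so the map is onto.

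We may assume $x=\exp(H_0)o$. Let $\mathcal D(H)$ be the average of $e^{i\ip\mu H}$ over $\mu\in\Gamma$ with $|\mu|\le t/2$. Then $|\mathcal D|\le1=\mathcal D(0)$, and the $L^2$ norm of $\mathcal D$ on the torus is at most $Ct^{-r/2}$. The polynomial $\sum_{w\in W}|\mathcal D(wH-H_0)|^2$ is the restriction of a function $F$ in the span. We have $F(x)\ge1$ and, by (d), $\|F\|_2\le Ct^{-r/2}$. The Cauchy--Schwarz inequality gives \eqref{chr}.

Take for $\Omega_0$ the points of $\fa^+$ of norm at most $1$ whose distance from the walls is at least a small constant. Choose the constant so that $\#(\Lambda_t\setminus t\Omega_0)\le c_2t^r/4$ for large $t$. By Chebyshev's inequality, the weights outside $t\Omega_0$ contribute at most $c_2t^r/2$ to \eqref{chr} on a set of measure at least $1/2$. On that set, (a) gives
\[
\sum_{\lambda\in\Lambda\cap t\Omega_0}d_\lambda^2|\phi_\lambda|^2\ge ct^D .
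\]

Now let $G$ be the indicator function of the ball of radius $1/(2t)$ about $o$, normalized to have integral one. Then $\|G\|_p\le Ct^{D/q}$. Also $P_\lambda G=d_\lambda\ip G{\phi_\lambda}\phi_\lambda$, and $|\ip G{\phi_\lambda}|\ge1/2$ for $|\lambda|\le t$ by (b). Khintchine's inequality yields signs for which $\|T_\epsilon G\|_p\ge ct^{D/2}$. Finally, $D/2-D/q=\sigma$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{upper}]
We concentrate $m$ on thin neighbourhoods of the orbits through $\mathcal S$. The estimate for one cube follows Fefferman's method for Bochner--Riesz means \cite{Fe}. The orthogonality of separated cubes is in the spirit of \cite{Ta} and \cite{HNS}.

Choose $\chi\in C_c^\infty(\fa)$, supported in $|H|<b/2$, with $0\le\chi\le1=\chi(0)$. For an integer $L\ge1$, to be chosen later, put
\[
m_l(\xi)=\sum_{\mu\in\mathcal S}a_\mu\,\chi\big(2^l(\xi^+-\mu)\big),\qquad m=\frac1L\sum_{L<l\le2L}m_l,\qquad T=T_m.
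\]
Only the norm estimate needs proof. Constants below do not depend on $L$.

Let $E_l=\{\xi:\operatorname{dist}(\xi^+,\mathcal S)\le2^{-l}\}$. The derivatives of positive order of $\xi^+$ are bounded on $tK\Omega$, uniformly for $t\ge1$. Hence
\begin{equation}\label{deriv}
|\partial^\beta m_l|\le C_\beta2^{l|\beta|}1_{E_l}.
\end{equation}
For $H\in t\Omega$ we have $\delta(H)\le Ct^{D-r}$, and a unit ball carries at most $Ct^{r-D}$ of the invariant probability measure on $KH$. The map $\xi\mapsto\xi^+$ sends a unit ball into a unit ball, and $\mathcal S$ is separated. So \eqref{polar} gives
\begin{equation}\label{thin}
|E_l|\le C2^{-lr}t^D,\qquad |E_l\cap B|\le C2^{-lr}\quad\text{for every unit ball }B.
\end{equation}

Identify $\fp$ with $\mathbb R^D$ and let $Q_y=y+[0,1)^D$ for $y\in\mathbb Z^D$. Fix a non-negative $\Theta\in C_c^\infty$ equal to $1$ on $Q_0$. For $z\in\mathbb Z^D$ put
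\[
\ip g{g'}_z=\int\Theta(X-z)g(X)\overline{g'(X)}\,dX,\qquad \|g\|_z^2=\ip gg_z.
\]
As $p<2$, we have $\|g\|_p^p\le\sum_z\|g\|_z^p$.

\smallskip
\textit{Step 1: one cube.} Let $f$ be supported in $Q_0$. Since $f=\Theta f$, we have $|\widehat f|^2\le C|\widehat\Theta|*|\widehat f|^2$. Thus
\[
\int_{E_l}|\widehat f|^2\le C\int|\widehat f|^2\,\Phi,\qquad\text{where }\Phi(\xi)=\int_{E_l}|\widehat\Theta(\xi'-\xi)|\,d\xi'.
\]
By \eqref{thin}, $\|\Phi\|_\infty\le C2^{-lr}$ and $\|\Phi\|_1\le C2^{-lr}t^D$. As $2/q+2\sigma/D=1$, the inequalities of H\"older and Hausdorff--Young give
\[
\int_{E_l}|\widehat f|^2\le C\|\widehat f\|_q^2\,\|\Phi\|_{D/(2\sigma)}\le C2^{-lr}t^{2\sigma}\|f\|_p^2 .
\]
Apply this to the functions $X^\beta f$, and use \eqref{deriv} and the Leibniz rule. For every integer $n\ge0$ we get
\begin{equation}\label{wt}
\|(1+|X|)^nT_{m_l}f\|_2\le C_n2^{ln-lr/2}\,t^\sigma\|f\|_p .
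\end{equation}

Let $A_j=\{z\in\mathbb Z^D:2^j\le1+|z|<2^{j+1}\}$. Passing from $\ell^2(A_j)$ to $\ell^p(A_j)$ costs a factor $C2^{j\sigma}$. Using \eqref{wt} with $n=0$ and $n=D$, and noting that $D\ge2\sigma$, we obtain
\begin{align*}
\Big(\sum_{z\in A_j}\|T_{m_l}f\|_z^p\Big)^{1/p}&\le C2^{j\sigma-lr/2}\min(1,2^{(l-j)D})\,t^\sigma\|f\|_p\\
&\le C2^{-l(r/2-\sigma)}2^{-\sigma|j-l|}\,t^\sigma\|f\|_p .
\end{align*}
Average over $l$ and take the $\ell^p$ norm in $j$. Since $0<\sigma\le r/2$, Young's inequality gives
\begin{equation}\label{one}
\Big(\sum_z\|Tf\|_z^p\Big)^{1/p}\le C2^{-L(r/2-\sigma)}L^{-1/q}\,t^\sigma\|f\|_p .
\end{equation}
Taking $n=2D+2$ in \eqref{wt} also gives
\begin{equation}\label{tail}
\|Tf\|_z\le C2^{CL}w(z)^2\,t^\sigma\|f\|_p,\qquad w(z)=(1+|z|)^{-D-1}.
\end{equation}
By translation, the corresponding estimates hold for every cube $Q_y$.

\smallskip
\textit{Step 2: two cubes.} There is $\eta_0>0$ such that
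\begin{equation}\label{osc}
\Big|\int_Ka(k)e^{i\tau\ip{kH}V}dk\Big|\le C\tau^{-\eta_0}\|a\|_{C^1(K)}\qquad(H\in\Omega,\ |V|=1,\ \tau\ge1).
\end{equation}
Indeed, the analytic function $k\mapsto\ip{kH}V$ has mean zero, because $K$ fixes no non-zero vector. It is positive when $k^{-1}V\in\overline{\fa^+}$, because $\ip{\omega_i}{\omega_j}\ge0$. So it is not constant. As $K$ is connected, at each point some derivative of positive order is non-zero. Now \eqref{osc} follows from van der Corput's lemma in several variables \cite[Ch.~VIII, \S2.2]{Ste}, a partition of unity, and compactness in $(k,H,V)$.

The operator $T^*\Theta(\cdot-z)T$ has norm at most $C$ on $L^2$. Its kernel is
\[
c\int\widehat\Theta(\zeta)e^{i\ip\zeta{X-z}}\int\overline{m(\xi+\zeta)}\,m(\xi)\,e^{i\ip\xi{X-Y}}\,d\xi\,d\zeta .
\]
Use \eqref{polar} in the inner integral, with $\xi=kH$ and $H\in t\Omega$. By invariance, $m(kH+\zeta)=m(H+k^{-1}\zeta)$. As a function of $k$, this has $C^1$ norm at most $C2^{2L}(1+|\zeta|)$. Applying \eqref{osc} with $\tau=t|X-Y|$, we see that the kernel is bounded by $C2^{2L}t^{D-\eta_0}$ when $|X-Y|\ge1$.

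Suppose $f,f'$ are supported in cubes $Q_y,Q_{y'}$ at distance at least $1$. Riesz--Thorin interpolation between the $L^1\to L^\infty$ and $L^2\to L^2$ bounds gives
\[
|\ip{Tf}{Tf'}_z|\le C2^{2L}t^{2\sigma-4\eta_1}\|f\|_p\|f'\|_p,\qquad \eta_1=\frac{\sigma\eta_0}{2D}.
\]
Taking the geometric mean with the bound supplied by \eqref{tail}, we get
\begin{equation}\label{two}
|\ip{Tf}{Tf'}_z|\le C2^{CL}t^{2\sigma-2\eta_1}w(z-y)w(z-y')\|f\|_p\|f'\|_p .
\end{equation}

\smallskip
\textit{Step 3: summation.} Let $f$ be bounded with compact support, and put $f_y=f1_{Q_y}$. Splitting $f$ into $2^D$ parts, we may assume that all $y$ with $f_y\ne0$ are congruent modulo $2$. Expand $\|Tf\|_z^2$, apply \eqref{two} to the cross terms, and raise to the power $p/2\le1$. This gives
\[
\|Tf\|_z^p\le\sum_y\|Tf_y\|_z^p+\Big(C2^{CL}t^{\sigma-\eta_1}\sum_yw(z-y)\|f_y\|_p\Big)^p .
\]
Sum over $z$, using \eqref{one} for the first term and $w\in\ell^1$ for the second. We conclude that
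\[
\|m\|_{p,p}\le Ct^\sigma\big(2^{-L(r/2-\sigma)}L^{-1/q}+2^{CL}t^{-\eta_1}\big).
\]
Take $L=[\eta\log_2t]$, with $\eta>0$ so small that the first term dominates for large $t$.
\end{proof}

\section{The threshold on spheres}

Let $M$ be the unit sphere $S^D$, $D\ge2$, so that $\Lambda=\{0,1,2,\dots\}$ and invariant means radial. We say that \textit{local smoothing holds at} $p$ if, for every $\beta>(D-1)/2-D/p$, solutions of the wave equation on $\mathbb R\times\mathbb R^D$ with Cauchy data $(v_0,v_1)$ satisfy
\begin{equation}\label{LS}
\|v\|_{L^p([1,2]\times\mathbb R^D)}\le C_\beta\big(\|v_0\|_{W^{\beta,p}}+\|v_1\|_{W^{\beta-1,p}}\big).
\end{equation}
Sogge's conjecture is that this is so for $2D/(D-1)\le p<\infty$. It was proved for $D=2$ by Guth, Wang and Zhang \cite{GWZ}, and for $p\ge2(D+1)/(D-1)$ by Bourgain and Demeter \cite{BD}. A proof in all dimensions has been announced in the unrefereed preprint \cite{OA}.

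\begin{theorem}\label{sph}
Let $s(k)=k+\rho$ with $\rho\ge0$. Suppose $2D/(D-1)<p<\infty$ and local smoothing holds at $p$. Then, for every compact $\Omega\subseteq(0,\infty)$ and every $\varepsilon>0$,
\[
\gamma_p(t,\Omega)=\gamma_q(t,\Omega)=O(t^\varepsilon)\qquad\text{as }t\to\infty.
\]
\end{theorem}

\begin{proof}
Writing a multiplier as an average of wave operators is standard; compare \cite{HNS} and \cite{De}. We bring \eqref{LS} to the sphere by Penrose's conformal map.

Put $a=(D-1)(1/2-1/p)$, so that $ap>1$, and $\beta=a-1/p+\varepsilon>0$. The operator $A=(-\Delta+(D-1)^2/4)^{1/2}$ has eigenvalues $k+(D-1)/2$. Choose $\psi\in C_c^\infty(0,\infty)$ equal to $1$ near $\Omega$. Given smooth $F$ with $\|F\|_p=1$, let $G=\psi(A/t)F$ and $u(\tau)=e^{i\tau A}G$. The spectral multiplier theorem \cite[Ch.~5]{So} gives $\|A^jG\|_p\le C_jt^j$ for real $j\ge0$. We claim that
\begin{equation}\label{claim}
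\int_{-\ell}^\ell\|u(\tau)\|_p^p\,d\tau\le C\ell(1+\ell t)^{\beta p}\qquad(0<\ell\le\pi/2).
\end{equation}

It is enough to prove this with the norm taken over a cap $\vartheta\le\pi/4$, where $\vartheta$ is the distance from a pole. Put $\varrho=\cos\tau+\cos\vartheta$. The Penrose map keeps the angular variable and sets
\[
\tau'=\frac{\sin\tau}\varrho,\qquad |y|=\frac{\sin\vartheta}\varrho.
\]
It is a diffeomorphism from $\{|\tau|+\vartheta<\pi\}$ onto $\mathbb R\times\mathbb R^D$. The function $v=\varrho^{(D-1)/2}u$ solves the Euclidean wave equation, with data $\varrho^{(D-1)/2}G$ and $i\varrho^{(D+1)/2}AG$ at $\tau'=0$; see \cite[\S6.7]{Ho}.

On the compact set $\{|\tau|\le\pi/2,\ \vartheta\le\pi/4\}$, both $\varrho$ and the Jacobian are comparable to $1$, and $|\tau'|\le\sqrt2|\tau|$. By finite speed of propagation, we may multiply the data by a fixed cut-off without changing $v$ on this set. The new data satisfy
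\[
N_j:=\|v_0\|_{W^{j,p}}+\|v_1\|_{W^{j-1,p}}\le C_jt^j\qquad(j\ge0).
\]
For $0<h\le\pi/2$, rescaling \eqref{LS} and using Mikhlin's theorem gives
\begin{align*}
h^{-1/p}\|v\|_{L^p(h\le|\tau'|\le2h)}
&\le C\|(1-h^2\Delta)^{\frac\beta2}v_0\|_p+Ch\|(1-h^2\Delta)^{\frac{\beta-1}2}v_1\|_p\\
&\le C(N_0+h^\beta N_\beta)\le C(1+ht)^\beta .
\end{align*}
Summing over $h=\ell,\ell/2,\dots$ proves \eqref{claim}.

The operator $e^{i\pi A}$ is a unimodular multiple of the antipodal map. So $g(x)=\|u(x/t)\|_p$ has period $\pi t$. By \eqref{claim}, $\int_{-R}^Rg^p$ is at most $CR^{(a+\varepsilon)p}$ for $1\le R\le t$, and at most $C(R/t)t^{(a+\varepsilon)p}$ for $R\ge t$. Since $ap>1$, a dyadic summation gives
\[
\|(1+|x|)^{-a}g\|_{L^p(\mathbb R)}\le Ct^\varepsilon.
\]

Now let $m(\xi)=m_0(|\xi|)$ be a continuous multiplier with $m_0$ supported in $\Omega$, and let $\kappa$ be the one-dimensional Fourier transform of $m_0$. As $1<q<2D/(D+1)$, the theorem of Garrig\'os and Seeger \cite[Thm.~1.1]{GS} gives
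\[
\|(1+|x|)^a\kappa\|_{L^q(\mathbb R)}\le C_\Omega\|m\|_{q,q}.
\]
In particular $\kappa\in L^1$. For large $t$, Fourier inversion and H\"older's inequality yield
\[
\Big\|\sum_km_0\Big(\frac{k+\rho}t\Big)P_kF\Big\|_p\le\int|\kappa(x)|\,g(x)\,dx\le Ct^\varepsilon\|m\|_{p,p}.\qedhere
\]
\end{proof}

Combining Theorems \ref{fail} and \ref{sph} with \cite{GWZ} gives an unconditional statement.

\begin{corollary}
On $S^2$, let $s(k)=k+\rho$, $1<p<\infty$ and $p\neq2$, and let $\Omega$ be as in Theorem \ref{fail}. Then $\gamma_p(t,\Omega)$ grows at least like a positive power of $t$ if $4/3<p<4$, and at least like $(\log t)^{1/4}$ if $p=4/3$ or $p=4$. For all other $p$ it is $O(t^\varepsilon)$ for every $\varepsilon>0$.
\end{corollary}

Given the local smoothing conjecture, the same trichotomy holds on $S^D$, with endpoints $2D/(D\pm1)$ and with $(\log t)^{(D-1)/(2D)}$ at those endpoints. We have not removed the factor $t^\varepsilon$, so the restriction inequality itself remains undecided on spheres between the range of Theorem \ref{fail} and that of \cite{De}. On other symmetric spaces we do not claim that the range in Theorem \ref{fail} is the largest possible.

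\end{document}
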